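\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\D}{\mathbb D}\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\J}{\mathcal J}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}\newcommand{\cM}{\mathcal M}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\ve}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Prescribed eigenvalues and singular measures]{Schr\"odinger operators on cubic lattices with prescribed complex eigenvalues and singular measure}
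\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which eigenvalue sequences and which continuous singular measures occur in the trace formulae for complex summable potentials on $\Z^d$, $d\ge3$, assuming that they stay away from the thresholds. A Blaschke condition and a Carleson condition are together necessary and sufficient. The potential can be chosen to decay faster than any given power.
\end{abstract}
\maketitle

\section{Introduction}

We study the operator $H=H_0+V$ in $\ell^2(\Z^d)$, $d\ge3$, where
$$(H_0f)(n)=\frac12\sum_{|m-n|=1}f(m)$$
and $V\in\ell^1(\Z^d)$ is a complex potential. Its essential spectrum is $[-d,d]$.

Korotyaev and Laptev \cite{KL} derived trace formulae for $H$ from the canonical factorisation of its perturbation determinant. These formulae contain the eigenvalues and a singular measure $\sigma$. They estimated both in terms of $\|V\|_{2/3}$ and asked how $\sigma$ is related to $V$. Korotyaev \cite{K} extended the estimates to certain $\ell^p$, $p\ge1$, using the resolvent bounds of \cite{KM}. All these results are upper bounds. To our knowledge no potential on $\Z^d$ with $\sigma\ne0$ has been exhibited, and it was not known which sequences of eigenvalues are possible.

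The purpose of this paper is to solve the converse problem. Away from the thresholds, we show that the eigenvalues, their algebraic multiplicities and a continuous measure $\sigma$ can be prescribed simultaneously and exactly. They are subject only to two explicit conditions, and both are necessary.

The closest earlier results are one-dimensional. For rapidly decaying complex potentials on the half-line, Pavlov \cite{P} found restrictions of Carleson type on the limit set of the eigenvalues. He also constructed an operator whose eigenvalues converge to a positive number. Egorova and Golinskii \cite{EG} obtained analogues for Jacobi matrices. These examples rest on one-dimensional inverse spectral theory. In $\R^d$, B\"ogli \cite{B} produced eigenvalues near prescribed points by infinitely many distant bumps, with potentials in $L^p$, $p>d$. Bounds on the number of eigenvalues are given in \cite{FLS}. The function theory that we use goes back to Carleson \cite{C} and Taylor and Williams \cite{TW}.

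On $\Z^d$ there is no radial reduction to one dimension, and a summable potential cannot contain infinitely many separate bumps with an eigenvalue each. We argue as follows. First we construct a finitely supported potential whose determinant has a single zero, of high order, at a given point of the continuous spectrum. We then add a weak oscillating potential in a cone. It reflects waves back to the origin and changes the determinant by a prescribed function. This realises any small portion of the data. Finally we place finitely many such potentials far apart and cancel their interaction exactly.

\section{Notation and statements of the main results}

Let $\D$ be the unit disc, $\T=\partial\D$ and $\lambda(z)=\frac d2(z+z^{-1})$. Put
$$R_0(z)=(H_0-\lambda(z))^{-1},\qquad D_V(z)=\det(I+VR_0(z)),\qquad z\in\D .$$
The zeros $z_j$ of $D_V$ correspond to the eigenvalues $\lambda(z_j)\notin[-d,d]$ of $H$, with algebraic multiplicities. The function $D_V$ is bounded, so \cite{Koo} it is the product of an outer function and the inner function
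\begin{equation}\label{inner}
\prod_j\frac{|z_j|}{z_j}\,\frac{z_j-z}{1-\bar z_jz}\;
\exp\Big(-\frac1{2\pi}\int_\T\frac{\xi+z}{\xi-z}\,d\sigma(\xi)\Big).
\end{equation}
We call $(\{z_j\},\sigma)$ the \emph{data} of $V$. Let $\Theta$ be the set of the $2d$ points of $\T$ at which $\lambda$ equals one of the thresholds $-d,-d+2,\dots,d$.

Consider any finite or infinite sequence $\{z_j\}\subset\D\setminus\{0\}$, repetitions allowed, and any finite singular measure $\sigma\ge0$ on $\T$. Put $\Sigma=\overline{\{z_j\}}\cup\supp\sigma$. The pair is \emph{admissible} if
\begin{equation}\label{adm}
\sum_j(1-|z_j|)<\infty,\qquad \int_\T\log\dist(\xi,\Sigma)\,|d\xi|>-\infty .
\end{equation}

\begin{theorem}\label{T1}
The data of every $V\in\ell^1(\Z^d)$ are admissible. If $V$ is real, then $\sigma=0$.
\end{theorem}

The main result is the converse.

\begin{theorem}\label{T2}
Let $\J_0\subset\T\setminus\Theta$ be compact and let $N>0$. There is $\ve_*>0$ with the following property. Every admissible pair with $\Sigma\cap\T\subset\J_0$ and $\sigma(\{\xi\})\le\ve_*$ for all $\xi$ is the data of a potential satisfying
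$$|V_n|\le C(1+|n|)^{-N}.$$
\end{theorem}

\begin{corollary}\label{C1}
Let $0<p\le1$. A pair with $\Sigma\cap\Theta=\emptyset$ and with $\sigma$ free of atoms is the data of some $V\in\ell^p(\Z^d)$ if and only if \eqref{adm} holds.
\end{corollary}

\begin{corollary}\label{C2}
Let $0<p\le1$. For a non-empty closed set $E\subset\T\setminus\Theta$ the following are equivalent:

i) $\int_\T\log\dist(\xi,E)\,|d\xi|>-\infty$;

ii) $E$ is the limit set of $\{z_j\}$ for some $V\in\ell^p$;

iii) $E=\supp\sigma$ for some $V\in\ell^p$ without eigenvalues outside $[-d,d]$.
\end{corollary}

\noindent{\bf Remarks.}
1) Taking $\sigma=0$ we obtain a description of all eigenvalue sequences that do not accumulate at a threshold. It does not depend on $p$.

2) Any summable sequence $a_j\in(0,1)$ occurs as $1-|z_j|$: take $z_j=(1-a_j)\zeta$ with $\zeta\in\T\setminus\Theta$. So the convergence of $\sum(1-|z_j|)$ proved in \cite{KL} cannot be strengthened by any power decay of $V$. On the other hand, the Blaschke sequence $(1-2^{-j})e^{i/\log j}\zeta$, $j\ge2$, never occurs.

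3) Two cases are left open: sufficiency when $\Sigma$ meets $\Theta$, and atoms of $\sigma$ larger than $\ve_*$.

\medskip
We fix some conventions. Let $\J=-\J\subset\T\setminus\Theta$ be a finite union of closed arcs containing $\J_0$ in its interior. Put
$$\alpha=\frac{d-1}2\ge1,\qquad s=\alpha+0.9 .$$
We may assume that $N>d$ is not an integer, and we put $N_1=\lceil N\rceil$. The letters $r,r'$ denote powers of $2$. For a scalar or vector function of $z\in\J$ let
$$|u|_P=\sum_{j\le N_1}\frac{\|\partial^ju(z)\|}{j!\,P^j}.$$
This quantity is submultiplicative, and all bounds on it are uniform in $z\in\J$. For a parameter $L\ge1$ we combine two H\"older norms:
$$\tn u=\|u\|_{C^s}+L^{s-N}\|u\|_{C^N}.$$
We use three standard facts, with constants independent of $L$:
\begin{gather}
\tn{\textstyle\sum_ru_r}_\J\le C\sup_r r^s(1+r/L)^{N-s}\sup_\J|u_r|_r,\label{dy}\\
\tn{uv}\le C\tn u\|v\|_\infty+C\|u\|_\infty\tn v,\label{tame}
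\end{gather}
and Privalov's theorem. The latter says that for $u$ analytic in $\D$ and continuous on $\cD$, the norm $\tn u$ on a compact subset of $\D\cup\operatorname{int}\J$ is controlled by
$$\tn u_*=\tn u_\J+\sup_{\cD}|u|.$$

\section{The free resolvent}

Let $G(n-y,z)$ be the kernel of $R_0(z)$, and let $h(k)=\sum\cos k_l$ be the symbol of $H_0$.

\begin{lemma}\label{L1}
i) The functions $G(n,\cdot)$ are bounded and H\"older continuous on $\cD$, uniformly in $n$. Moreover, $\sup_z|G(n,z)|\to0$ as $n\to\infty$.

ii) For every ball $B$ of radius $r$ and all $z\in\cD$,
$$\|G\|_{\ell^2(B)}\le Cr^{3/4},\qquad\|1_BR_01_B\|\le Cr^2 .$$

iii) Let $B,B'$ be balls of radii $r,r'$ whose union has diameter at most $P$. For $z\in\cD$ outside a fixed neighbourhood of $\Theta$,
\begin{equation}\label{AH}
\|1_B\,\partial^jR_0\,1_{B'}\|\le C_jP^j\sqrt{rr'} .
\end{equation}
For $j=0$ this holds on all of $\cD$ if $R_0$ is composed with a smooth Fourier multiplier vanishing near the critical points of $h$.
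\end{lemma}

\begin{proof}
By symmetry let $\Im\lambda\ge0$, so that $R_0=i\int_0^\infty e^{i\tau(\lambda-H_0)}d\tau$. The kernel of $e^{-i\tau H_0}$ has modulus $\prod_l|J_{n_l}(\tau)|$. By \cite{KL,KM},
$$|J_m(\tau)|\le C\tau^{-1/4}\big(\tau^{1/3}+|\tau-|m||\big)^{-1/4},\qquad\tau\ge1 .$$
Hence $\int_T^\infty|J_m|^3\le CT^{-1/2}$ and $|J_m(\tau)|\le C\tau^{-1/3}$. By H\"older's inequality the part $\tau\ge T$ of $G$ is $O(T^{-(2d-3)/6})$, uniformly in $n$. Splitting the integral at $T$ gives i).

The spectral density of $H_0$ is bounded for $d\ge3$. So the part $\tau\le T$ has $\ell^2$ norm $O(T^{1/2})$, and $T=r^{3/2}$ gives the first bound in ii). For the second, use unitarity if $\tau\le4r^2$ and $\|1_Be^{-i\tau H_0}1_B\|\le Cr^d\tau^{-d/2}$ otherwise.

Part iii) is the Agmon--H\"ormander estimate \cite{AH}. By a partition of unity it suffices to treat a multiplier $\chi/(h-\lambda)$ with, say, $\partial_1h\ne0$ on $\supp\chi$. After the Fourier transform in $n_2,\dots,n_d$ its kernel is a constant times $\int\chi e^{ik_1(n_1-y_1)}(h-\lambda)^{-1}dk_1$. The $j$-th derivative of this in $\lambda$ is $O((1+|n_1-y_1|)^j)$. Now take the Hilbert--Schmidt norm in $n_1,y_1$.
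\end{proof}

For $z\in\J$ and a unit vector $\omega$, let $\cM(\omega,z)$ be the set of $k\in(\R/2\pi\Z)^d$ such that $h(k)=\lambda(z)$ and $\pm\nabla h(k)$ is a positive multiple of $\omega$. The sign is that of the side $\lambda\pm i0$ represented by $z$.

\begin{lemma}\label{L2}
There is a neighbourhood $\Gamma$ of the circle of directions $\omega_3=\dots=\omega_d=0$ with the following properties. Locally on $\Gamma\times\J$ the set $\cM$ consists of finitely many smooth branches $k_\nu(\omega,z)$, and each of them is a local diffeomorphism. For $\omega=n/|n|\in\Gamma$,
\begin{equation}\label{as}
G(n,z)=\sum_\nu a_\nu(n,z)e^{iS_\nu(n,z)}+O(|n|^{-\infty}).
\end{equation}
Here $S_\nu=n\cdot k_\nu$, $\nabla_nS_\nu=k_\nu$, and $a_\nu$ is a classical symbol of order $-\alpha$ with non-zero principal part. The expansion may be differentiated in $z$. In particular,
\begin{equation}\label{pt}
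|G(n)|_P\le C|n|^{-\alpha}\qquad\text{for }n/|n|\in\Gamma,\ P\ge|n|.
\end{equation}
\end{lemma}

\begin{proof}
The Gaussian curvature of $\{h=\lambda\}$ is a non-zero multiple of $\sum_l\sin^2k_l\prod_{m\ne l}\cos k_m$. If $\omega$ lies on the circle, then $k_l\in\{0,\pi\}$ for $l\ge3$, and this sum equals
$$\pm(\cos k_1+\cos k_2)(1-\cos k_1\cos k_2).$$
It does not vanish, since $\lambda$ is not a threshold. By compactness the curvature is non-zero for nearby directions too. For such directions \eqref{as} is the usual expansion: one takes the residue across the surface and applies stationary phase with parameters along it. See \cite{SV} and \cite[Section 7.7]{Ho}.
\end{proof}

\begin{lemma}\label{L3}
There is a neighbourhood $\cO_0$ of $e_1$ with the following property. Let $\omega\in\cO_0$, let $\omega'$ be arbitrary, and let $z,z'\in\J$. Suppose that
$$k\in\cM(\omega,z'),\qquad k',k''\in\cM(\omega',z),\qquad k'+k''=2k .$$
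Then $k'=k''$ and $\omega_l'=\pm\omega_l$ for each $l$. If moreover $\omega'=\omega$ has no zero coordinate, then $(z,k')$ equals $(z',k)$ or $(-z',k+(\pi,\dots,\pi))$.
\end{lemma}

\begin{proof}
Suppose that $k'\ne k''$ along a sequence with $\omega\to e_1$, and pass to a limit. Then $k_l'=-k_l''$ for $l\ge2$. The gradients at $k'$ and $k''$ point the same way, so $\sin k_l'=0$ and $k'_l=k''_l$ for $l\ge 2$. The energies agree, and hence $k_1'=k_1''$. This contradicts the local injectivity in Lemma \ref{L2}.

Thus $k'=k''\in k+\pi\Z^d$, and $\sin k_l'=\pm\sin k_l$. Under the last assumption all these signs coincide.
\end{proof}

We take $\cO_0$ much narrower than $\Gamma$. The next lemma is proved in Section \ref{Bes}.

\begin{lemma}\label{L4}
The function $G(0,\cdot)$ is injective on $\cD$, and its derivative does not vanish on $\cD\setminus\Theta$.
\end{lemma}

\section{Potentials supported in cones}

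Fix $\zeta\in\operatorname{int}\J$. The coordinate $t=i(\zeta-z)/(\zeta+z)$ maps $\D$ onto $\C_+$ and $\zeta$ to $0$. Choose a branch $k(\omega,t)$ near $(e_1,0)$. Let $S$ be its phase and $|n|^{-\alpha}a(\omega,t)$ its principal amplitude. We have $\partial_tS>0$, because $\partial_\lambda S=\pm|n|/|\nabla h|$.

Let $\cO\subset\cO_0$ be a small closed cap in the domain of this branch, on which no coordinate of $\omega$ vanishes. Let $J$ be a small interval about $0$, and let $\beta(\omega,t)$ be smooth and supported in $\cO\times J$. For a bounded function $g$ on $\R$ with spectrum in $[r/2,2r]$ define
\begin{equation}\label{W}
W_r[g](n)=c(|n|/r)\int g(t')\,\beta(n/|n|,t')\,e^{-2iS(n,t')}\,dt' .
\end{equation}
Here $c\in C_0^\infty(0,\infty)$ is fixed so that $c(|n|/r)=1$ whenever $2\partial_tS(n,t')\in[r/4,4r]$ for some $t'\in J$. Put $\mathbf e=e_1+e_2$, $\gamma=\|g\|_\infty$, $W=W_r[g]$ and
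$$\cB(y,y')=\sum_nW(n)\,G(n-y)\,G(n-y').$$

\begin{lemma}\label{L5}
We have
\begin{equation}\label{W1}
\|W\|_\infty\le C\|g\|_{L^1(J)}\le C\gamma,\qquad\|W\|_2\le Cr^\alpha\gamma .
\end{equation}
There are $\ve_0,\ve_1>0$ such that the following hold for large $r$.

a) If $|y|,|y'|\le\rho\le\ve_0r$, then $|\cB|_r\le C(1+\rho^2/r)\gamma$.

b) If $x\in\R\mathbf e$, $|x|\ge1$ and $|y-x|,|y'-x|\le\ve_1|x|$, then $|\cB|_{r+|x|}\le C|x|^{-2\alpha}\gamma$.

c) For fixed $y,y'$ and $t\in J$, with the error measured in $|\cdot|_r$,
$$\cB=\pi g(t)\int\frac{\beta a^2}{\partial_tS}\,e^{-ik\cdot(y+y')}\,d\omega+O(\gamma/r).$$
\end{lemma}

\begin{proof}
The first bound in \eqref{W1} is clear. Next, $\|W\|_2^2$ is a quadratic form in $g$. Its kernel is a sum over $n$ with phase gradient $2k(\omega,t)-2k(\omega,t')$. By Poisson summation and integration by parts the kernel is $O(r^d(1+r|t-t'|)^{-2})$. Schur's test gives the second bound.

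Write $\cB=\int\mathcal K(z,t')g(t')dt'$, and put $x=0$ in cases a) and c). We insert \eqref{as} and apply Poisson summation. Up to negligible terms, $\mathcal K$ becomes a sum of integrals over $n\in\R^d$, $|n|\asymp r$. Their amplitudes are $O((r+|x|)^{-2\alpha})$ and their phases are
$$\Psi=S_\nu(n-y,z)+S_{\nu'}(n-y',z)-2S(n,t')-2\pi m\cdot n,\qquad m\in\Z^d .$$
A derivative in $z$ only multiplies the amplitude by a symbol of size $r+|x|$. It therefore suffices to estimate $\mathcal K$ itself.

Let first $y=y'=x=\tau\mathbf e$ and $n=\varrho\omega$. If $\nabla\Psi=0$, then Lemma \ref{L3} gives $\varrho\omega_l-x_l=\pm\varrho'\omega_l$ for all $l$, where $\varrho'=|n-x|$. So the numbers $x_l/\omega_l$ take at most two values. They are $\tau/\omega_1$, $\tau/\omega_2$ and $0$, and hence $\tau=0$. The same argument covers the limit $\varrho/|x|\to0$.

By compactness, if $\ve_0,\ve_1$ are small, then $|\nabla\Psi|\ge c(1+|m|)$ except in the following \emph{resonant} situation: $|x|/r$ is small, $z$ is near $\pm z(t')$, and the branches and $m$ are the matching ones. The non-resonant terms are $O(r^{-\infty}(r+|x|)^{-2\alpha})$. Since $G(n,-z)=-(-1)^{n_1+\dots+n_d}G(n,z)$, we may assume in the resonant term that $z=z(t)$ with $t$ near $t'$. Then
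$$\Psi=S(n-y,t)+S(n-y',t)-2S(n,t').$$

a) We have $S(\varrho\omega-y,t)=\varrho S(\omega,t)-k(\omega,t)\cdot y+E$, where $\partial_\varrho^jE=O(\rho^2r^{-1-j})$. Thus
$$\partial_\varrho\Psi=2S(\omega,t)-2S(\omega,t')+O(\rho^2/r^2).$$
We always have $|\mathcal K|\le Cr$. If $r|t-t'|\ge C(1+\rho^2/r)$, two integrations by parts in $\varrho$ give $|\mathcal K|\le Cr(r|t-t'|)^{-2}$. Integration in $t'$ proves a).

b) Put $\mu=|t-t'|+|x|/r$. The map $k$ is a local diffeomorphism and $\mathbf e$ is transversal to $\omega$. Hence $|\nabla\Psi|\ge c\mu$ for small $\ve_1$, while the derivatives of $\nabla\Psi$ of order $j$ are $O(\mu r^{-j})$. So $|\mathcal K|\le C_qr(|x|+r|t-t'|)^{-q}$ for every $q$, and b) follows.

c) Replace $e^{iE}$ by $1$ and the amplitudes by their principal parts. By the argument of a) the error is $O(\gamma/r)$. We are left with
$$\int d\omega\,a^2e^{-ik\cdot(y+y')}\int d\varrho\;c(\varrho/r)\,e^{2i\varrho S(\omega,t)}\int g(t')\beta(\omega,t')e^{-2i\varrho S(\omega,t')}dt' .$$
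The spectrum of $g$ lies in $[r/2,2r]$. So the inner integral is $O(\gamma(r+|\varrho|)^{-\infty})$ for all real $\varrho$ with $c(\varrho/r)\ne1$. We may thus drop $c$ and integrate over $\varrho\in\R$. Fourier inversion in the variable $S(\omega,t')$ gives c).
\end{proof}

\section{Determinants}

Write $R_W=R_0(I+WR_0)^{-1}$, and let $G^W(y,y')$ be its kernel. If $U$ is finitely supported, then
\begin{equation}\label{fac}
D_{U+W}=D_W\det(I+UR_W),
\end{equation}
and the last factor is a polynomial in the entries $G^W(y,y')$, $y,y'\in\supp U$. Let $\Phi_{yy'}(z)$ be its partial derivatives with respect to these entries at $W=0$. Put
$$A(\omega,t)=\sum_{y,y'}\Phi_{yy'}\,e^{-ik(\omega,t)\cdot(y+y')}.$$

\subsection{A zero of high order}

\begin{lemma}\label{L6}
For $\zeta\in\operatorname{int}\J$ and an integer $M\ge2$ there is a finitely supported $U$ such that
$$D_U=(1-\bar\zeta z)^Mu_0,$$
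where $u_0$ is continuous and zero-free on $\cD$ and smooth near $\zeta$. Moreover, $A(\omega_0,0)\ne0$ for some $\omega_0\in\operatorname{int}\cO$.
\end{lemma}

\begin{proof}
Put $\hat u(w)=\int_0^\infty u(\tau)e^{i\tau w}d\tau$. We have $w^M(w+i)^{1-M}=w+b_0+\hat u_*(w)$, where $u_*$ is a polynomial times $e^{-\tau}$. Fix $u_j\in C_0^\infty(0,\infty)$ with $\hat u_j=w^j+O(w^M)$, $0\le j<M$. Approximate $u_*$ in $L^1((1+\tau)^{M}d\tau)$ and correct the moments by means of the $u_j$. This gives $u\in C_0^\infty(0,\infty)$ such that the only zero of $w+b_0+\hat u(w)$ in $\overline{\C}_+$ is $0$, with order $M$.

Let $G'=\partial_tG(0,\zeta)$, which is non-zero by Lemma \ref{L4}. For large $r$ and $p\in\C^M$, $|p|\le1$, put
$$g(t)=G'r^{-1}\Big(\hat u+\sum p_j\hat u_j\Big)(rt).$$
Choose $\beta$ so that the main term in Lemma \ref{L5} c) for $y=y'=0$ equals $-g$ near $t=0$. Let $W$ be the sum of the potentials \eqref{W} for the boundedly many dyadic pieces of $g$. Then $|W|\le Cr^{-2}$, and $W$ is supported in a ball $B$ of radius $Cr$.

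We claim that $I+WR_0$ has a bounded inverse on $\ell^2(B)$, uniformly in $r$ and $z\in\cD$. Let $\theta$ be a smooth multiplier that equals $1$ near the critical points of $h$ and is supported close to them. By Lemma \ref{L1}, $WR_0=O(1)$ and $WR_0(1-\theta)=O(1/r)$. Since $2k_2(\omega,t)\notin\pi\Z$, the Fourier transform of $W$ and its derivatives are $O(r^{-\infty})$ near $\pi\Z^d$. As $G$ is bounded, it follows that $1_BR_0\theta W\theta R_01_B=O(r^{-\infty})$. Hence $(WR_0)^2=O(1/r)$, and the claim follows. In particular $D_W$ has no zeros in $\cD$.

By Lemma \ref{L1}, $G^W(0,0)-G(0)$ is $O(r^{-1/2})$ on $\cD$. In a fixed half-disc about $\zeta$ it is $O(r^{-1})$, each derivative costs a factor $r$, and the part nonlinear in $W$ is $O(r^{-2})$. Define $v$ by $1/v=-G(0,\zeta)+G'b_0/r$, and put $X=1/v+G^W(0,0)$. By Lemma \ref{L5} c),
$$\frac r{G'}\,X(w/r)\longrightarrow w+b_0+\hat u(w)+\sum p_j\hat u_j(w)$$
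for real $w$. By the derivative bounds and boundary uniqueness, the convergence holds with all derivatives on compact subsets of $\overline\C_+$, uniformly in $p$.

Brouwer's theorem gives $p=o(1)$ for which $X$ vanishes at $0$ to order $M$. Then $X$ has no other zero in $|t|\le C/r$. Elsewhere in $\cD$, if $C$ is large, $G(0,z)-G(0,\zeta)$ dominates the other terms by Lemma \ref{L4}. Thus $U=v\delta_0+W$ has the required determinant $D_U=vD_WX$.

Finally, let $\phi=(I+WR_0(\zeta))^{-1}\delta_0$. Since $X(0)=0$, differentiation of $vD_WX$ with respect to the kernel of $R_0$ gives
$$A(\omega,0)=vD_W(\zeta)\Big(\sum_y\phi(y)e^{-ik(\omega,0)\cdot y}\Big)^2 .$$
We have $\|\phi-\delta_0\|_2\le Cr^{-3/2}$. The surface $k(\cO,0)$ is a graph over $k_2,\dots,k_d$. Use the Cauchy--Schwarz inequality in $y_1$ and Plancherel's theorem in the other variables. They show that the sum differs from $1$ by $O(r^{-1})$ in $L^2(\cO)$. So it does not vanish identically.
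\end{proof}

\subsection{Several centres}

Let $1/\ell$ be a large power of $2$. Let $\mathcal Y_\ell$ be the space of analytic functions $g(t)$ in $\C_+$ such that $\|g\|_{C^N(\overline\C_+)}<\infty$ and $e^{-it/\ell}g$ is bounded. The Littlewood--Paley pieces $g_r$, $r\ge1/\ell$, satisfy
\begin{equation}\label{gam}
\gamma_r=\|g_r\|_\infty\le Cr^{-s}(1+r/L)^{s-N}\tn g .
\end{equation}
A \emph{block} consists of a finitely supported $U$ together with a choice of $\zeta,\beta,\ell$, where $1/\ell$ is large compared with $\supp U$. For a block put
$$W[g]=\sum_rW_r[g_r],\qquad\Phi(g)=\det(I+UR_{W[g]}).$$

\begin{proposition}\label{P1}
i) For each block there is $\eta_0>0$ such that $\Phi$ is analytic and bounded on the ball $\tn g<\eta_0$, with values in the norm $\tn\cdot_*$. Neither $\eta_0$ nor the bound depends on $L$.

ii) Take finitely many blocks and functions $g^j$ in their balls. Translate the potentials of the $j$-th block to $x_j=jL\mathbf e$, $L\in\mathbb N$. Let $W$ be the sum of the translated $W[g^j]$, and let $V$ be the total potential. For large $L$ the function $D_W$ has no zeros in $\cD$, and
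$$D_V=D_W\Big(\prod_j\Phi_j(g^j)+\cE\Big),\qquad\tn\cE_*\to0\quad\text{as }L\to\infty,$$
uniformly in the $g^j$.
\end{proposition}

\begin{proof}
We treat both parts together; part i) is the case of one block. Let $W^j_r$ be the translated pieces, $\gamma_{jr}$ their bounds \eqref{gam}, and $Q_{jr}$ the conical shells supporting them. We add the sets $Q_{j1}=x_j+\supp U_j$, with $W^j_1=0$.

\emph{Step 1: the closed disc.} By \eqref{W1} and Lemma \ref{L1} ii), the norm of $W_r^jR_0$ in $\ell^1$ is at most $C\eta_0r^{-0.15}$ on $\cD$. So the pieces with $r>r_1$ contribute little if $r_1$ is large. For fixed $r_1$ the remaining pieces of different blocks decouple as $L\to\infty$, by Lemma \ref{L1} i).

Consequently, for small $\eta_0$ and large $L$, the Neumann series for $(I+WR_0)^{-1}$ converges in $\ell^1$, and $D_W\ne0$ on $\cD$. The matrix $G^W(y,y')$, $y,y'\in\bigcup Q_{j1}$, differs by $o(1)$ from the direct sum of the one-block matrices. This gives the required supremum bounds.

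\emph{Step 2: sources.} Fix $i$ and put $d_{jr}=r+|x_j-x_i|$. Then $1+|n-x_i|\asymp d_{jr}$ on $Q_{jr}$. Let $\epsilon\in\{0.01,\,0.005\}$ and $b=\alpha-\epsilon$.

Keep any finite family of pieces, and let $P$ bound the diameter of their union. On families $\phi=(\phi_{jr})$ with $\phi_{jr}\in\ell^2(Q_{jr})$ use the norm
$$\|\phi\|_{(i)}=\sup_{j,r}\,r^{0.9}d_{jr}^{\,b}\,|\phi_{jr}|_P .$$
We identify $\phi$ with its sum. Let $(T\phi)_{jr}=W^j_rR_0\phi$. We estimate the matrix element of $T$ from $(l,r')$ to $(j,r)$. Put $\Lambda=r+r'+|x_j-x_l|$.

If $\Lambda\ge C_1\min(r,r')$ with a large constant $C_1$, then the vectors joining the two sets have length $\asymp\Lambda$ and direction in $\Gamma$. We use \eqref{pt}, \eqref{W1} and the bound $\|\phi_{lr'}\|_1\le Cr'^{\,d/2}\|\phi_{lr'}\|_2$. Since $d_{jr}\le2\Lambda d_{lr'}/r'$, the element is at most
$$C\eta_0\,d_{jr}^{\,b}\,\Lambda^{-\alpha}\,r'^{\,\alpha-0.4}\,d_{lr'}^{-b}\le C\eta_0\,\Lambda^{-\epsilon}r'^{\,-0.39}.$$
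Otherwise $r\asymp r'\asymp\Lambda$ and $d_{jr}\asymp d_{lr'}$. Then \eqref{AH} gives the smaller bound $C\eta_0r^{1-s}$.

So the part of $T$ with $j=l$ has norm at most $C\eta_0$, where $C$ depends only on the block concerned. The remaining part is $O(L^{-\epsilon})$. We choose each $\eta_0$ so that $C\eta_0\le1/2$. For $y\in Q_{i1}$ the solution of $\phi=\delta_y-T\phi$ is then bounded in $\|\cdot\|_{(i)}$. It differs by $O(L^{-\epsilon})$ from the solution for the $i$-th block alone. The function $R_0\phi$ is the Green function of the truncated potential with pole $y$.

If $\|\phi\|_{(i)}\le1$, summation over the pieces gives
\begin{equation}\label{src}
\sum_n(1+|n-x_i|)^{0.1}|\phi(n)|_P\le C,\qquad
\sum_{d_{lr'}>\rho}\sqrt{r'}\,|\phi_{lr'}|_P\le C\rho^{-b}.
\end{equation}

\emph{Step 3: one piece.} Let $\|\phi\|_{(i)},\|\phi'\|_{(i)}\le1$ and $I_{jr}=\sum_nW^j_r\,(R_0\phi)(R_0\phi')$. We claim that
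\begin{equation}\label{I}
|I_{jr}|_P\le C\begin{cases}\gamma_{jr},&j=i,\\ L^{-\epsilon}\gamma_{jr},&j\ne i,\ r>L,\\ r^{-0.4}L^{-2b},&j\ne i,\ r\le L.\end{cases}
\end{equation}
Call the pieces with $d_{lr'}\le\rho$ \emph{near} and the others \emph{far}. We take $\rho=r^{0.52}$ in the first two cases. In the third case $\rho$ is a small multiple of $L$.

By \eqref{pt}, \eqref{AH} and \eqref{src}, the near part of $R_0\phi$ is $O(d_{jr}^{-\alpha})$ pointwise on $Q_{jr}$. The far part is $O(r^{1/2}\rho^{-b})$ in $\ell^2(Q_{jr})$. By \eqref{W1}, the terms of $I_{jr}$ that contain a far part are bounded by
$$C\gamma_{jr}\big(r^{\alpha+1/2}d_{jr}^{-\alpha}\rho^{-b}+r\rho^{-2b}\big).$$
This is $O(r^{-0.01}\gamma_{jr})$ in the first two cases and $O(r^{-0.4}L^{-2b})$ in the third.

The remaining term is $\sum\cB(y,y')\phi(y)\phi'(y')$, summed over near points. Let $\rho'=1+\max(|y-x_i|,|y'-x_i|)$. If $j=i$, Lemma \ref{L5} a) gives $|\cB|_P\le C\rho'^{\,0.08}\gamma_{jr}$, because $\rho'\le Cr^{0.52}$. If $j\ne i$ and $\rho'\le\ve_1L$, part b) gives $|\cB|_P\le CL^{-2\alpha}\gamma_{jr}$. This covers the third case. If $j\ne i$ and $\rho'>\ve_1L$, both points lie within $C\rho'$ of $x_j$, and part a) gives
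$$|\cB|_P\le C\rho'^{\,0.08}\gamma_{jr}\le CL^{-0.02}\rho'^{\,0.1}\gamma_{jr}.$$
The first inequality in \eqref{src} now proves \eqref{I}.

\emph{Step 4: summation.} Take $\epsilon=0.01$ and $y,y'\in Q_{i1}$. Add the pieces one at a time: first those of the $i$-th block with $r\le L$, then the others with $r\le L$, then all the rest in increasing order of $r$. By the resolvent identity each step changes $G^W(y,y')$ by a term $-I_{jr}$, with $P\asymp d_{jr}$. For one block, \eqref{dy}, \eqref{gam} and \eqref{I} show that $\tn{G^W(y,y')}_\J\le C$. A bounded map that is analytic for each fixed $z$ is analytic, so i) is proved.

For several blocks, compare $G^W(y,y')$ with the entry for the $i$-th block alone. The terms with $j=i$, $r\le L$ coincide. The terms with $j\ne i$, $r\le L$ contribute $O(L^{s-2b})=O(L^{-0.08})$ to $\tn\cdot_\J$. Those with $j\ne i$, $r>L$ contribute $O(L^{-\epsilon})$. So do the differences of the terms with $j=i$, $r>L$, by Step 2 and bilinearity. Thus the entries differ by $O(L^{-\epsilon})$ in $\tn\cdot_\J$.

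Now let $y\in Q_{i1}$ and $y'\in Q_{j1}$, $j\ne i$. For every truncation, \eqref{pt} gives
$$|(R_0\phi)(y')|_P\le C\sum_{l,r}(r+|x_l-x_j|)^{-\alpha}r^{\alpha-0.4}d_{lr}^{-b}\le CL^{-b},$$
because $(r+|x_l-x_j|)d_{lr}\ge crL$. Using this with $\epsilon/2$ we get $\sup_\J|G^W(y,y')|\le CL^{-\alpha+\epsilon/2}$.

The truncation at $r\le L$ has norm $O(L^{s-b})$ in $\tn\cdot_\J$, and $s-b<b$. The source with pole $y'$ is bounded in $\|\cdot\|_{(j)}$, and hence is $O(L^b)$ in $\|\cdot\|_{(i)}$. By \eqref{I} the pieces with $r>L$ contribute $O(L^b)$. So $\tn{G^W(y,y')}_\J\le CL^{\alpha-\epsilon}$.

Finally, expand the determinant in \eqref{fac}. Every term of $\cE$ contains either one of the differences estimated above or at least two entries joining different blocks. By \eqref{tame}, $\tn\cE_\J\le CL^{-\epsilon/2}$.
\end{proof}

\section{Proof of the main results}

\noindent{\bf Proof of Theorem \ref{T1}, first assertion.} Let $Y=|V|^{1/2}R_0V|V|^{-1/2}$. By Lemma \ref{L1} i), $Y$ is H\"older continuous on $\cD$ in the Hilbert--Schmidt norm. Hence
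$$D_V=\det{}_2(I+Y)\exp\Big(G(0)\sum V_n\Big)$$
is H\"older continuous on $\cD$; this is known from \cite{K,KM}. It vanishes on $\Sigma$, so $|D_V(\xi)|\le C\dist(\xi,\Sigma)^\delta$ for some $\delta>0$. Since $\log|D_V|\in L^1(\T)$, we obtain the second condition in \eqref{adm}, as in \cite{C}. The first holds for every bounded analytic function $\not\equiv0$. \qed

\medskip
We say that a pair is \emph{$\ve$-small at $\zeta$} if $\emptyset\ne\Sigma\subset\{|z-\zeta|<\ve\}$ and
\begin{equation}\label{small}
\sum(1-|z_j|)+\sigma(\T)+\int_\T\log^+\frac{\ve}{\dist(\xi,\Sigma)}\,|d\xi|\le4\ve .
\end{equation}

\noindent{\bf Proof of Theorem \ref{T2}.}

\emph{Step 1: one block.} Fix $\zeta\in\J_0$ and $M=2N_1+4$. Take $U,u_0,\omega_0$ from Lemma \ref{L6}, and put
$$\beta=-\chi_0(\omega)\chi_1(t)\,\frac{\partial_tS}{\pi a^2A}.$$
Here $\chi_0,\chi_1$ are supported near $\omega_0$ and $0$, $\int\chi_0=1$, and $\chi_1=1$ near $0$. The linearisation of $\Phi$ at $g=0$ is
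$$\Phi'(0)g=g+\sum_rE_r,\qquad E_r=-\sum_{y,y'}\Phi_{yy'}\cB_r(y,y')-g_r,$$
where $\cB_r$ corresponds to $W_r[g_r]$. By Lemma \ref{L5} c), $|\partial^jE_r|\le Cr^{j-1}\gamma_r$ on a fixed real interval about $0$. By \eqref{AH}, $|\partial^jE_r|\le Cr^{j+1}\gamma_r$ in the half-disc over this interval. For small $\ell$ the two-constants theorem gives $|\partial^jE_r|\le Cr^{j-1/2}\gamma_r$ in
$$\Omega=\{|t|\le4\ell,\ \Im t\ge0\}.$$
In the variable $w=t/\ell$ it follows that
\begin{equation}\label{Er}
\Big\|\sum_rE_r\Big\|_{C^\mu_w(\Omega)}\le C\ell^{\mu+1/2}\|g\|_{C^\mu},\qquad\mu=s,N .
\end{equation}

Take a pair that is $\ve$-small at $\zeta$, and let $f$ be its function from Lemma \ref{LA}. Put
$$F=e^{it/\ell}f\,\frac{(t+i)^M}{(t+i\ell)^M}.$$
We have $1-\bar\zeta z=2t/(t+i)$. So for fixed $\ell$ and $\ve\to0$ the function $F$ tends to $e^{iw}(2w/(w+i))^M$ in $C^{N_1}(\overline\C_+)$.

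Apply Lemma \ref{LB} in the variable $w$, with a fixed cutoff equal to $1$ for $|w|\le2$ and supported in $|w|<3$. If $\ve$ is small depending on $\ell$, we obtain operators $\cR$ and $Q$ whose bounds in the variable $w$ do not depend on $\ell$ or $f$. The values of $\cR$ lie in $\mathcal Y_\ell$. By \eqref{Er} the map $g\mapsto\cR\sum E_r$ has norm $O(\ell^{1/2})$ in $C^s$ and in $C^N$. We fix $\ell$ so that its norm in $\tn\cdot$ is at most $1/4$ for every $L$.

Put
$$\psi(g)=\Phi(g)-g-u_0f,\qquad\mathcal Tg=-\cR\psi(g).$$
By Proposition \ref{P1} i) and Cauchy's estimates, the nonlinear part of $\Phi$ has Lipschitz constant $O(\eta)$ on the ball $\tn g\le\eta$. Thus $\mathcal T$ is $\frac12$-Lipschitz on this ball for small $\eta$, for every $L$. Also $\psi(0)=u_0((1-\bar\zeta z)^M-f)\to0$ in $C^N(\Omega)$ as $\ve\to0$. So for small $\ve=\ve(\zeta)$ there is a fixed point $g_*$ with $\tn{g_*}\le\eta/2$ for $L=1$, and hence for every $L$.

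On $\Omega$ we have
\begin{equation}\label{loc}
\Phi(g_*)=u_0f+\psi-\cR\psi=f\Big(u_0+\frac Ff\,Q\psi(g_*)\Big).
\end{equation}
The last bracket does not vanish if $\eta$ was chosen small enough. Outside $\Omega$ the function $\Phi(g_*)=D_U+O(\eta)$ does not vanish either. Hence $\Phi(g_*)/f$ is continuous and zero-free on $\cD$.

\emph{Step 2: splitting the data.} Cover $\J_0$ by finitely many discs $|z-\zeta|<\ve(\zeta)$. Let $\ve_*$ be the least of their radii, and take a pair as in the theorem.

Let $\xi\in\Sigma\cap\T$ lie in the disc with centre $\zeta$ and radius $\ve$. Restrict the pair to non-empty, relatively open and closed subsets of $\Sigma$ that shrink to $\xi$. By \eqref{adm} and dominated convergence, the upper limit of the left side of \eqref{small} is at most
$$\sigma(\{\xi\})+\int_\T\log^+\frac{\ve}{|\xi'-\xi|}\,|d\xi'|<4\ve .$$
The set $\Sigma\cap\T$ has measure zero, and the $z_j$ do not accumulate in $\D$. Therefore $\Sigma$ splits into disjoint compact sets $\Sigma_1,\dots,\Sigma_m$, each carrying a pair that is small at some centre, and a finite subset of $\D$.

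Step 1 gives a block, a function $f_i$ and a fixed point $g_*^i$ for each $\Sigma_i$. To each of the remaining points $z_j$, repeated according to multiplicity, we assign a block with $g=0$ and
$$U=-\frac{\delta_0}{G(0,z_j+p_j)},$$
where $p_j$ is a small complex parameter. Since $G(0,0)=0$, Lemma \ref{L4} shows that this is well defined. It also shows that $D_U=1-G(0,z)/G(0,z_j+p_j)$ has exactly one zero in $\cD$, the simple zero $z_j+p_j$. Proposition \ref{P1} holds uniformly in $p=(p_j)$.

\emph{Step 3: cancelling the interaction.} Choose neighbourhoods $\mathcal U_i\subset\Omega_i$ of the sets $\Sigma_i$ in $\cD$, and small discs about the remaining points, all with disjoint closures. There is $\eta'>0$, independent of $L$, with the following property. If $\tn{g^j-g^j_*}\le2\eta'$ for all $j$ and $p$ is small, then $\prod_{j\ne i}\Phi_j$ is bounded away from zero on $\mathcal U_i$. Put
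$$e_i(g,p)=\cE\Big/\prod_{j\ne i}\Phi_j\qquad\text{on }\mathcal U_i .$$
Let $\cR_i',Q_i'$ be the operators of Lemma \ref{LB} for $F_i$ and a cutoff supported in $\mathcal U_i$. Their norms may be large, but they do not depend on $L$. Consider the system
\begin{equation}\label{sys}
g^i=\mathcal T_ig^i-\cR_i'e_i(g,p),\qquad i=1,\dots,m .
\end{equation}
By Proposition \ref{P1} ii) and \eqref{tame}, the last term is analytic in $g$ and tends to zero uniformly in $\tn\cdot$ as $L\to\infty$. By Cauchy's estimates its Lipschitz constant on the balls of radius $\eta'$ tends to zero as well. So for large $L$ the system has a solution that is continuous in $p$ and satisfies $\tn{g^i-g_*^i}=o(1)$.

Put $\Pi=\prod_j\Phi_j+\cE$. On $\mathcal U_i$, equation \eqref{sys} gives
$$\frac{\Pi}{\prod_{j\ne i}\Phi_j}=\Phi_i+e_i=f_i\Big(u_{0,i}+\frac{F_i}{f_i}\big(Q_i\psi_i(g^i)+Q_i'e_i\big)\Big).$$
The bracket converges uniformly to the one in \eqref{loc}, so it does not vanish for large $L$. Outside the $\mathcal U_i$ and the small discs, $\Pi$ converges uniformly to a zero-free function.

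Consider the disc about a remaining point $z_0$ of multiplicity $q$. By Rouch\'e's theorem $\Pi$ has exactly $q$ zeros there. The elementary symmetric functions of their differences from $z_0$ are continuous in $p$. They converge uniformly to the elementary symmetric functions of the corresponding $q$ parameters $p_j$. Taken over all the discs together, the limit is a holomorphic map of $p$ that vanishes only at $p=0$. It therefore has positive degree. So for large $L$ we can choose $p$ such that all these zeros lie exactly at the prescribed points.

Fix such $L$ and $p$. The quotient of $D_V=D_W\Pi$ by $\prod f_i\prod(z-z_j)$, where $z_j$ runs over the remaining points, is analytic, continuous and zero-free on $\cD$. It is therefore outer, and the inner factor of $D_V$ is \eqref{inner}. Finally, $g^i\in C^N$, so \eqref{W1} gives $|V_n|\le C(1+|n|)^{-N}$. \qed

\medskip
\noindent{\bf Proof of the corollaries.} Corollary \ref{C1} follows from Theorems \ref{T1} and \ref{T2} with $N>d/p$. In Corollary \ref{C2}, each of ii) and iii) implies i) by Theorem \ref{T1}.

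Assume i). Choose $\xi_j\in E$ so that every tail of the sequence is dense in $E$. For ii) take $z_j=(1-2^{-j})\xi_j$ and $\sigma=0$. This pair is admissible, because $|\xi-z_j|\ge\frac12|\xi-\xi_j|$ on $\T$. For iii) take no zeros and $\sigma=\ve_*\sum_{j\ge1}2^{-j}\delta_{\xi_j}$. \qed

\section{Real potentials}

We prove the second assertion of Theorem \ref{T1}. For Jacobi matrices the corresponding fact is due to Killip and Simon \cite{KS}.

Write $V=V'+V''$, where $V'$ is finitely supported and $\|V''\|_1\sup|G|<1/2$. Then $\log D_{V''}$ is bounded. The quotient $D_V/D_{V''}$ is a finite product of factors $1+v\,((H'-\lambda)^{-1}\delta_n,\delta_n)$, with $v\ne0$ real and $H'$ self-adjoint. In each half-plane the imaginary part of such a factor has a fixed sign. Its modulus is at least $c|\Im\lambda|$ when $\lambda$ is bounded.

Hence $\arg D_V$ is bounded in the upper and in the lower half of $\D$. By the conjugate function theorem, $\log|D_V(\varrho\xi)|$ converges in $L^2$ as $\varrho\to1$ on closed arcs not containing $\pm1$. So $\sigma$ is carried by $\{\pm1\}$. An atom at $\pm1$ would make $D_V$ decay exponentially along non-tangential rays. This contradicts the bound $|D_V|\ge c|\Im\lambda|^C$. \qed

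\section{Appendix, Hardy spaces}

The first lemma is a uniform version of the construction in \cite{C,TW}.

\begin{lemma}\label{LA}
Let $M=2N_1+4$. For every pair that is $\ve$-small at $\zeta$ there is an analytic function $f\in C^{N_1}(\cD)$ with inner factor \eqref{inner} and with zero set $\Sigma$. As $\ve\to0$, we have $f\to(1-\bar\zeta z)^M$ in $C^{N_1}(\cD)$, uniformly over such pairs.
\end{lemma}

\begin{proof}
Let $\delta=\dist(\cdot,\Sigma)$ on $\T$. Take a regularised distance $\tilde\delta\asymp\delta$ with $|\tilde\delta^{(j)}|\le C_j\delta^{1-j}$ \cite[Chapter VI]{St}. Using a cutoff on the scale $\ve$, we arrange that $\tilde\delta=|\xi-\zeta|$ for $|\xi-\zeta|\ge3\ve$. By \eqref{small}, $\log\tilde\delta\to\log|\xi-\zeta|$ in $L^1(\T)$.

Let $f$ be \eqref{inner} times the outer function with modulus $\tilde\delta^M$. On $\T\setminus\Sigma$ the $j$-th derivative of the logarithm of either factor is $O(\delta^{-j-1})$, $j\ge1$. For the inner factor, differentiate \eqref{inner}. For the outer factor, split the Schwarz integral smoothly at distance $\delta(\xi)/2$ from $\xi$. Hence $|f^{(j)}|\le C\delta^{M-2j}$.

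So the boundary function, extended by zero to $\Sigma\cap\T$, is uniformly bounded in $C^{N_1+1}(\T)$. Since $f$ is bounded and analytic, it is uniformly bounded in $C^{N_1+1}(\cD)$. The inner factor tends to $1$ and the outer factor to $(1-\bar\zeta z)^M$, locally uniformly in $\D$. Compactness finishes the proof.
\end{proof}

\begin{lemma}\label{LB}
Let $F\in C^N(\overline\C_+)$ be analytic, with $e^{-it/\ell}F$ bounded. Let $\chi\in C_0^\infty(\C)$ equal $1$ near the zeros of $F$. Let $\mathcal U$ be a compact neighbourhood of $\supp\chi\cap\overline\C_+$ in $\overline\C_+$. There are linear operators $\cR,Q$, defined on analytic $\psi\in C^N(\mathcal U)$, such that $\cR\psi\in\mathcal Y_\ell$, the function $Q\psi$ is analytic and continuous, and
$$\psi=\cR\psi+F\,Q\psi\ \text{ on }\mathcal U,\qquad
\|\cR\psi\|_{C^\mu}+\sup_{\mathcal U}|Q\psi|\le C\|\psi\|_{C^\mu(\mathcal U)},\quad\mu=s,N .$$
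The constant depends only on $\chi$, $\mathcal U$, $\|F\|_{C^N}$ and $\inf_{\mathcal U\cap\{\chi\ne1\}}|F|$.
\end{lemma}

\begin{proof}
Extend $\psi\bar\partial\chi/F$ across $\R$ by a linear reflection operator that preserves $C^s$, $C^N$ and compactness of supports. Let $v$ be the convolution of the extension with $1/(\pi t)$. Then $\|v\|_{C^\mu}\le C\|\psi\|_{C^\mu}$, and $\bar\partial v=\psi\bar\partial\chi/F$ in $\C_+$. The functions
$$\cR\psi=\chi\psi-Fv,\qquad Q\psi=(1-\chi)\psi/F+v$$
are annihilated by $\bar\partial$ and have the stated properties.
\end{proof}

\section{Appendix, Bessel functions and univalence}\label{Bes}

\noindent{\bf Proof of Lemma \ref{L4}.} We have $G(0,z)=\cG(\lambda)=\int\rho_d(x)(x-\lambda)^{-1}dx$. Here $\rho_d$ is the $d$-fold convolution of the arcsine density $\rho_1$. It is even, positive on $(-d,d)$, and analytic off the thresholds.

Let $X$ be the sum of $d$ independent points uniformly distributed on $\T$. Then $\cG(\lambda)=-\mathbb E(\lambda^2-|X|^2)^{-1/2}$, and Fatou's lemma gives $\Re\cG(x+i0)<0$ for $x>0$. Also $\Im\cG(x+i0)=\pi\rho_d(x)$. By symmetry and the argument principle, it suffices to show that $\cG(x+i0)$ is injective on $[0,d]$ and has non-zero derivative off the thresholds.

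Call $\rho_d$ \emph{decreasing} if $\rho_d'<0$ on $(0,d)$ off the thresholds. The density $\rho_2(x)=\pi^{-2}\mathbf K(\sqrt{1-x^2/4})$ is decreasing, where $\mathbf K$ is the complete elliptic integral. If $\rho_d$ is decreasing, then so is $\rho_{d+2}$, because
$$\rho_{d+2}'(x)=\int_0^\infty\big(\rho_2(x-y)-\rho_2(x+y)\big)\,d\rho_d(y).$$
So $\rho_d$ is decreasing for even $d$. For odd $d\ge3$ it follows that $\rho_d'=\rho_{d-1}'*\rho_1<0$ on $(1,d)$.

For $0\le x<1$ we use $\cG(x+i0)=i\int_0^\infty e^{ix\tau}J_0(\tau)^d\,d\tau$. Write $J_0=\frac12(H_0^{(1)}+H_0^{(2)})$ and expand the power. Rotate the contour upwards in the terms with more factors $H_0^{(1)}$, and downwards in the others. With $\kappa=\frac2\pi K_0$ we have $H_0^{(1)}(iu)=-i\kappa$ and $H_0^{(2)}(iu)=2I_0+i\kappa$. This yields
\begin{align}
\cG(x+i0)&=\frac12\int_0^\infty\big(i\kappa^3\cosh xu-3I_0\kappa^2\sinh xu\big)\,du\qquad(d=3),\label{d3}\\
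\pi\rho_5(x)&=\frac1{16}\int_0^\infty\varphi(u)\cosh xu\,du,\qquad\varphi=6\kappa^5-40I_0^2\kappa^3 .\notag
\end{align}

The function $\varphi$ changes sign once, from plus to minus, at some $u_1$. Since $\sinh(xu)/u$ increases in $u$,
$$16\pi\rho_5'(x)\le\frac{\sinh xu_1}{u_1}\int_0^\infty u^2\varphi\,du .$$
The last integral is negative. Indeed, $K_0(u)\le\sqrt{\pi/2u}\,e^{-u}$ gives $\int u^2K_0^5\le\pi^3/(4\sqrt{10})<2.46$. On the other hand, $I_0\ge1$ and the Cauchy--Schwarz inequality give
$$\frac{5\pi^2}3\int u^2I_0^2K_0^3\ge\frac{5\pi^2}3\,\frac{(\int uK_0^2)^2}{\int K_0}=\frac{5\pi}6>2.61 .$$
Thus $\rho_5$ is decreasing, and therefore so is $\rho_d$ for every $d\ge4$. For odd $d\ge5$ we also have $\cG'(i0)=\int\rho_d'(x)x^{-1}dx<0$. This proves the lemma for $d\ge4$.

Let $d=3$. By \eqref{d3}, $\rho_3$ increases strictly on $[0,1]$ and $\Re\cG'<0$ on $[0,1)$. We already know that $\rho_3'<0$ on $(1,3)$. It remains to compare points $x\in[0,1)$ and $x'\in(1,3]$. In the open first quadrant,
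$$\Im\big((\lambda^2-1)\cG'(\lambda)\big)=\int_0^32y\,(y^2-1)\,\rho_3'(y)\,\Im\frac1{y^2-\lambda^2}\,dy<0 .$$
The map $\vartheta=\frac12\log\frac{\lambda-1}{\lambda+1}$ takes this quadrant onto a half-strip, with $x$ and $x'$ on opposite sides. The inequality says that $\Im(d\cG/d\vartheta)<0$ in the half-strip. Integration along the segment joining the two images gives $\cG(x+i0)\ne\cG(x'+i0)$. This is the classical Noshiro--Warschawski argument. \qed

\end{document}
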